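\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\def\F{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\GL{\mathrm{GL}}
\def\diag{\mathrm{diag}}

\begin{document}

\title{Canonical forms of $2\times 3\times 3$ tensors over any field, by row and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Lavrauw--Sheekey classification of tensors in $\F^2\otimes\F^3\otimes\F^3$ over finite fields, algebraically closed fields and the reals. If some contraction of the tensor is a matrix of rank two, then row and column operations fixing that matrix lead to one of two patterns. The remaining tensors are settled by subtracting an eigenvalue or by intersecting two planes in a cubic field. The proof is self-contained, does not use the theory of pencils, and is the same for every field.
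\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

Two groups act naturally on $V=\F^2\otimes\F^3\otimes\F^3$: the group $H$ induced by $\GL(2,\F)\times\GL(3,\F)\times\GL(3,\F)$, and the full stabiliser $G\leq\GL(V)$ of the set of tensors of rank one. Lavrauw and Sheekey \cite{LaSh} determined the orbits of both when $\F$ is finite, algebraically closed or $\RR$. Their list underlies later work on $2\times3\times r$ tensors \cite{LaSh23r} and on lines of symmetric matrices \cite{LaPo}. The purpose of this article is to give a simpler proof of their theorem, which we obtain in the following form.

\begin{maintheorem}
Let $\F$ be any field, and let $\eta_n$ be the (possibly infinite) number of $\F$-isomorphism classes of field extensions of $\F$ of degree $n$. On $\F^2\otimes\F^3\otimes\F^3$ the group $H$ has $18+2\eta_2+\eta_3$ orbits, and the group $G$ has $15+2\eta_2+\eta_3$ orbits. In particular these numbers are $21$ and $18$ for finite $\F$; $18$ and $15$ for algebraically closed $\F$; and $20$ and $17$ for $\F=\RR$.
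\end{maintheorem}

The problem is to classify spaces $\langle A,B\rangle$ of $3\times3$ matrices. Our main idea is to take $A$ of rank \emph{two} whenever possible, even if the space contains invertible matrices. When $A=\diag(1,1,0)$, the third row and column of $B$ can be used to clear other entries without disturbing $A$. This one elimination produces fourteen of the twenty-one $H$-orbits over a finite field. A space with no matrix of rank two is so restricted that the other seven follow in a few lines.

\subsection{Historical context}

The proof in \cite{LaSh} studies the position of a line relative to a Segre variety, with a separate geometric argument for nearly every orbit. It draws on an earlier classification of $2\times2\times2$ tensors. For lines of invertible matrices it uses rational canonical forms, M\"obius transformations and a count of irreducible cubics. It also describes each orbit geometrically, which we do not attempt.

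The classical alternative starts from the Kronecker--Weierstrass form of a pencil \cite{Gantmacher}; see \cite[Appendix]{dSP} for a proof valid over finite fields. One lists the possible sums of blocks, and then determines how $\GL(2,\F)$ acts on minimal indices and elementary divisors \cite{JaJa}. As reported in \cite{LaSh}, Thrall \cite{Thrall} used pencils to state canonical forms over fields of prime order $p>3$. For the complex orbits see \cite{Parfenov,BuLa}, and for the real ones \cite{GoCo}. That route is brief only if the structure theory of pencils is taken as given. We need none of that theory, nor the rational canonical form.

The orbits over $\F_2$ were found by computer in \cite{BrHu}. Tajima and Yukie \cite{TaYu} determined the orbits over every perfect field by geometric invariant theory, and the term $2\eta_2$ appears already in \cite[Remark 3.2]{LaSh}. Our contribution is therefore the proof, rather than the generality of the statement.

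Several of our ingredients are borrowed. The passage to spaces of matrices, the count of rank one points and the labels $o_i$ follow \cite{LaSh}. Writing a space of matrices in blocks relative to $\diag(I_r,0)$ is a standard device for spaces of bounded rank \cite{Flanders}. The closest argument we know is that of Belitskii, Bershadsky and Sergeichuk \cite{BeBeSe}, who classify $m\times2\times2$ tensors in characteristic not two by elementary operations; Case (2) below extends their step for $m=3$. The link between orbits, determinant forms and field extensions is familiar from \cite{WrYu,Bhargava}. Over a finite field, the last step of Lemma \ref{lem:identity} amounts to the transitivity of a Singer cycle on the lines of a plane \cite{Singer}.

\section{Definitions and preliminary results}

Throughout, $\F$ is an arbitrary field, $e_i$ are the standard column vectors, $E_{ij}$ are the matrix units, and $I$ is an identity matrix. Identify $\F^3\otimes\F^3$ with $M_3(\F)$. Every tensor in $V$ is uniquely of the form $e_1\otimes A+e_2\otimes B$, and $L=\langle A,B\rangle$ is its {\it first contraction space}. By a {\it space} we shall mean a subspace of $M_3(\F)$ of dimension at most two. We call $L$ {\it equivalent} to $PLQ$, and {\it conjugate} to $PLP^{-1}$, for invertible $P$ and $Q$.

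Two pairs of matrices have the same span exactly when they differ by an element of $\GL(2,\F)$. Hence \emph{the $H$-orbits on $V$ correspond bijectively to the equivalence classes of spaces}.

The involution $T\in G$ which exchanges the last two factors normalises $H$, and acts on spaces by transposition. The next lemma is standard: it is a special case of \cite{Westwick}, and is used without proof in \cite{LaSh}. We need it only to count the $G$-orbits, and prove it for completeness.

\begin{lemma}\label{lem:G}
The group $G$ is generated by $H$ and $T$.
\end{lemma}
\begin{proof}
Let $S$ be the set of projective points $\langle v_1\otimes v_2\otimes v_3\rangle$. Call two of them {\it adjacent} if the line joining them lies in $S$. This relation is preserved by $G$, and holds precisely when the points differ in exactly one factor. Indeed, if they differ in factor $i$ and in another one, then a sum of representatives has rank two as a matrix, with factor $i$ set against the other two.

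Let $g\in G$. Composing with an element of $H$, we may assume that $g$ fixes $z=e_1\otimes e_1\otimes e_1$. Then $g$ permutes the three maximal subspaces in $S$ through $\langle z\rangle$. These are obtained by varying one factor of $z$, and have vector dimensions $2,3,3$. Composing with $T$ if necessary, we may assume that $g$ stabilises each of them, and so induces linear maps $g_1,g_2,g_3$ on the factors, each fixing $e_1$. After composing with $(g_1,g_2,g_3)^{-1}$, the map $g$ fixes $z$ and all neighbours of $\langle z\rangle$.

Suppose $w\in S$ differs from $\langle z\rangle$ in $k\geq2$ factors. Choose two of these, and reset one, the other, or both to $\langle e_1\rangle$, obtaining $w_1,w_2,w_{12}$. By induction on $k$ these points are fixed. The only common neighbours of $w_1$ and $w_2$ are $w_{12}$ and $w$, so $w$ is fixed too. Thus every tensor of rank one is an eigenvector of $g$. Adjacent points have the same eigenvalue, and $S$ is connected and spans $V$, so $g=1$.
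\end{proof}

We use the following observation twice. Let $u$ be a column and $v$ a row, both of length $n\geq2$.
\begin{itemize}
\item[$(*)$] A change of basis $(u,v)\mapsto(Pu,vP^{-1})$ makes $u$ a multiple of $e_1$, and makes $v$ a multiple of $e_1^T$ if $vu\neq0$, or of $e_2^T$ if $vu=0$.
\end{itemize}
If $vu\neq0$, take $u$ followed by a basis of $\ker v$. If $vu=0$, choose a hyperplane $W$ with $u\in W\subseteq\ker v$, and a basis $b_1,\dots,b_n$ with $u\in\langle b_1\rangle$ and $W=\langle b_i:i\neq2\rangle$.

From each isomorphism class of extensions of degree $n\in\{2,3\}$ choose one field $K$, and fix $\theta\in K\setminus\F$. The letter $K$ will always denote one of these chosen fields. Let $X_K\in M_n(\F)$ be the matrix of multiplication by $\theta$ in a fixed basis of $K$. As $n$ is prime we have $K=\F[\theta]$, so $\F[X_K]$ consists of all multiplications by elements of $K$.

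\begin{lemma}\label{lem:identity}
Let $L=\langle I,X\rangle\leq M_n(\F)$, where either $n=2$, or $n=3$ and $L$ contains no matrix of rank two. Then $L$ is equivalent to $\langle I,Y\rangle$, where $Y$ is $0$, $E_{11}$, $E_{12}$, or $X_K$ with $[K:\F]=n$. If $n=2$, the equivalence can be taken to be a conjugation.
\end{lemma}
\begin{proof}
If $X$ has an eigenvalue $\lambda\in\F$, replace $X$ by $X-\lambda I$. Then $X$ is singular, so by hypothesis it has rank at most one, say $X=uv$. By $(*)$ it is conjugate to a multiple of $E_{11}$ or $E_{12}$.

Otherwise the characteristic polynomial of $X$ is irreducible, since $n\leq3$. Then $\F[X]$ is a field of degree $n$, isomorphic to some $K$, and $\F^n$ is one-dimensional over it. Identifying $\F^n$ with $K$, we may assume after a conjugation that $\F[X]=\F[X_K]$. If $n=2$, this says that $L=\langle I,X_K\rangle$. If $n=3$, then $L$ and $X_K^{-1}L$ are two-dimensional subspaces of the three-dimensional field $\F[X_K]$, so they share an element $Z\neq0$. Hence $L=\langle Z,X_KZ\rangle=\langle I,X_K\rangle Z$, with $Z$ invertible.
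\end{proof}

\section{Orbits of tensors in $\F^2\otimes\F^3\otimes\F^3$}

We display a space $\langle A,B\rangle$ as the matrix of linear forms $xA+yB$. The first three subsections produce a list of spaces, and the last shows that no two of them are equivalent.

\subsection{The trivial cases}\label{sec:trivial}

Suppose that all matrices in $L$ have rank at most one. If $L$ has a basis $uv,u'v'$, then $u,u'$ or $v,v'$ are proportional, as otherwise $uv+u'v'$ would have rank two. So $L$ is equivalent to one of
\begin{equation}\label{eq:trivial}
0,\qquad\langle E_{11}\rangle,\qquad\langle E_{11},E_{12}\rangle,\qquad\langle E_{11},E_{21}\rangle.
\end{equation}

\subsection{Spaces containing a matrix of rank two}

\begin{theorem}\label{thm:two}
A space containing a matrix of rank two is equivalent to
\[
D(Y,d)=\mat{xI+yY&0\\0&dy}\qquad\text{or}\qquad
C(a,b,c)=\mat{x&0&ay\\by&x&0\\0&cy&0},
\]
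where $a,b,c,d\in\{0,1\}$, $(a,c)\neq(0,0)$, and $Y\in M_2(\F)$ is $0$, $E_{11}$, $E_{12}$, or $X_K$ with $[K:\F]=2$.
\end{theorem}
\begin{proof}
We may take the space to be $\langle A,B\rangle$ with
\[
A=\mat{I&0\\0&0},\qquad B=\mat{X&u\\v&d},\qquad X\in M_2(\F),
\]
where $B=0$ is allowed. The following operations on $B$ change neither $A$ nor the equivalence class of the space.
\begin{enumerate}
\item[(i)] Multiply the third row by a nonzero scalar, or add a multiple of it to another row; likewise for the third column.
\item[(ii)] Conjugate by $\diag(P,1)$, with $P\in\GL(2,\F)$.
\item[(iii)] Replace $B$ by $\alpha B+\beta A$, with $\alpha\neq0$.
\end{enumerate}

\noindent{\bf Case (1):} {\it $d\neq0$, or $u$ and $v$ are both zero.}

If $d\neq0$, use it to clear $u$ and $v$ by (i). So $B=\diag(X,d)$ in either event. By Lemma \ref{lem:identity} with $n=2$, operations (ii) and (iii) turn $X$ into one of the matrices $Y$. Scaling the third row makes $d\in\{0,1\}$, and we have $D(Y,d)$.

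\medskip
\noindent{\bf Case (2):} {\it $d=0$ and $vu=0$, with $u$ and $v$ not both zero.}

By $(*)$ and (ii) we may assume that
\[
B=\mat{p&r&a\\b&s&0\\0&c&0},\qquad(a,c)\neq(0,0).
\]
If $a\neq0$, subtract $sA$ and use the third column to clear the rest of the first row. Otherwise $c\neq0$; subtract $pA$ and use the third row to clear the rest of the second column. Now $p=r=s=0$. Scale $B$ to make $b\in\{0,1\}$, and then scale the third column and row to make $a,c\in\{0,1\}$. This is $C(a,b,c)$.

\medskip
\noindent{\bf Case (3):} {\it $d=0$ and $vu\neq0$.}

By $(*)$, (ii) and (i) we may assume that $u=e_1$ and $v=e_1^T$. Subtract a multiple of $A$ to clear the $(2,2)$ entry of $B$. The third column and row then clear the rest of $X$, leaving $B=E_{13}+E_{31}$. Thus
\[
yA+xB=\mat{y&0&x\\0&y&0\\x&0&0}.
\]
Taking the rows in the order $1,3,2$ and the columns in the order $3,1,2$ gives $D(E_{12},1)$.
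\end{proof}

\subsection{Spaces without matrices of rank two}

If such a space is not covered by Section \ref{sec:trivial}, then it contains an invertible matrix, which we may take to be $I$. Lemma \ref{lem:identity} applies with $n=3$, and $Y=E_{11}$ cannot occur because $I-E_{11}$ has rank two. So the space is equivalent to one of
\begin{equation}\label{eq:three}
\langle I\rangle,\qquad\langle I,E_{12}\rangle,\qquad\langle I,X_K\rangle\ \text{ with }[K:\F]=3.
\end{equation}

\subsection{Canonical forms of tensors in $\F^2\otimes\F^3\otimes\F^3$}

Table \ref{tab:forms} collects the spaces of (\ref{eq:trivial}), Theorem \ref{thm:two} and (\ref{eq:three}). We separate them by three invariants of the equivalence class of $L=\langle A,B\rangle$.
\begin{itemize}
\item The {\it format} $(n_1,n_2,n_3)$. Here $n_1=\dim L$, while $n_2$ and $n_3$ are the dimensions of the spans of all columns and of all rows of matrices in $L$.
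\item The number $\rho$ of one-dimensional subspaces of $L$ spanned by a matrix of rank one.
\item When $n_2=n_3$, the {\it determinant} $\delta\in\F[x,y]$ of $xA+yB$, where $A$ and $B$ are regarded as maps from $\F^3/(\ker A\cap\ker B)$ to $\mathrm{im}\,A+\mathrm{im}\,B$. This formal polynomial is defined up to a nonzero scalar and an invertible linear substitution in $x,y$. In particular, whether it is zero, and the degrees and multiplicities of its irreducible factors, are invariants.
\end{itemize}
Put $f_K=\det(xI+yX_K)$. This form is irreducible of degree $[K:\F]$, since $f_K(t,-1)$ is the minimal polynomial of $\theta$.

\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
Orbit&Space&$xA+yB$&Format&$\rho$&$\delta$\\
\hline
$o_0$&$0$&$0$&$(0,0,0)$&&\\
$o_1$&$\langle E_{11}\rangle$&$(x)$&$(1,1,1)$&&\\
$o_2$&$D(0,0)$&$\diag(x,x)$&$(1,2,2)$&&\\
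$o_3$&$\langle I\rangle$&$\diag(x,x,x)$&$(1,3,3)$&&\\
$o_4$&$\langle E_{11},E_{12}\rangle$&$(x\ \ y)$&$(2,1,2)$&&\\
$o_4^T$&$\langle E_{11},E_{21}\rangle$&$(x\ \ y)^T$&$(2,2,1)$&&\\
\hline
$o_5$&$D(E_{11},0)$&$\diag(x+y,x)$&$(2,2,2)$&&$x(x+y)$\\
$o_6$&$D(E_{12},0)$&$\sm{x&y\\0&x}$&$(2,2,2)$&&$x^2$\\
$o_{10}(K)$&$D(X_K,0)$&$xI+yX_K$&$(2,2,2)$&&$f_K$\\
\hline
$o_7$&$C(1,0,0)$&$\sm{x&0&y\\0&x&0}$&$(2,2,3)$&$1$&\\
$o_{11}$&$C(1,1,0)$&$\sm{x&0&y\\y&x&0}$&$(2,2,3)$&$0$&\\
\hline
$o_7^T$&$C(0,0,1)$&$\sm{x&0&0\\0&x&y}^T$&$(2,3,2)$&$1$&\\
$o_{11}^T$&$C(0,1,1)$&$\sm{x&y&0\\0&x&y}^T$&$(2,3,2)$&$0$&\\
\hline
$o_8$&$D(0,1)$&$\diag(x,x,y)$&$(2,3,3)$&$1$&$x^2y$\\
$o_9$&$\langle I,E_{12}\rangle$&$xI+yE_{12}$&$(2,3,3)$&$1$&$x^3$\\
$o_{12}$&$C(1,0,1)$&$\sm{x&0&y\\0&x&0\\0&y&0}$&$(2,3,3)$&$0$&$0$\\
$o_{13}$&$D(E_{12},1)$&$\sm{x&y&0\\0&x&0\\0&0&y}$&$(2,3,3)$&$0$&$x^2y$\\
$o_{14}$&$D(E_{11},1)$&$\diag(x+y,x,y)$&$(2,3,3)$&$0$&$xy(x+y)$\\
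$o_{15}(K)$&$D(X_K,1)$&$\diag(xI+yX_K,y)$&$(2,3,3)$&$0$&$yf_K$\\
$o_{16}$&$C(1,1,1)$&$\sm{x&0&y\\y&x&0\\0&y&0}$&$(2,3,3)$&$0$&$y^3$\\
$o_{17}(K)$&$\langle I,X_K\rangle$&$xI+yX_K$&$(2,3,3)$&$0$&$f_K$\\
\hline
\end{tabular}
\caption{Canonical forms, with zero rows and columns omitted. The field $K$ is quadratic in $o_{10},o_{15}$ and cubic in $o_{17}$. Only the invariants we need are shown.}
\label{tab:forms}
\end{table}

\begin{theorem}\label{thm:forms}
The tensors $e_1\otimes A+e_2\otimes B$ given by Table \ref{tab:forms} represent each $H$-orbit exactly once. The $G$-orbits are obtained by merging $o_i$ with $o_i^T$ for $i=4,7,11$.
\end{theorem}
\begin{proof}
We have shown that every orbit is represented. In each listed matrix of linear forms, the nonzero rows are linearly independent over $\F$, and so are the nonzero columns. Hence $n_2\times n_3$ is the size of the matrix that remains when zero rows and columns are omitted, and $\delta$ is its determinant. To find $\rho$, note that $C(a,b,c)$ has rank at least two when $x\neq0$, while at $(x,y)=(0,1)$ its rank is the number of ones among $a,b,c$. The matrix $D(Y,1)$ has rank one only when $y\neq0$ and $xI+yY=0$, that is, when $Y=0$ and $x=0$. The matrix $xI+yE_{12}$ is invertible unless $x=0$, and every nonzero element of $\langle I,X_K\rangle$ is invertible.

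Any two rows of the table differ in format, in $\rho$, or in the factorisation type of $\delta$. It remains to compare different fields $K$ within one row. (This does not arise for the fields considered in \cite{LaSh}.) There $f_K$ is the only nonlinear irreducible factor of $\delta$, and $K\cong\F(x_0/y_0)$ for any nontrivial zero $(x_0,y_0)$ of $f_K$ over the algebraic closure. An invertible linear substitution over $\F$ does not change the field generated by this ratio, so $\delta$ determines $K$. Thus the three invariants distinguish all $H$-orbits.

Transposition exchanges $n_2$ and $n_3$, and preserves $n_1$, $\rho$ and $\delta$. So $T$ fixes every $H$-orbit with $n_2=n_3$, and exchanges the remaining six in the pairs stated. Now apply Lemma \ref{lem:G}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Table \ref{tab:forms} has $18$ rows which involve no extension field, two rows for each quadratic extension, and one row for each cubic extension. By Theorem \ref{thm:forms} there are $18+2\eta_2+\eta_3$ orbits under $H$, and $15+2\eta_2+\eta_3$ under $G$. Finally, $(\eta_2,\eta_3)$ is $(1,1)$ for a finite field, $(0,0)$ for an algebraically closed field, and $(1,0)$ for $\RR$.
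\end{proof}

\end{document}
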